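\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\probt}[1]{\mathscr P_2(#1)}
\newcommand{\geo}{{\rm Geo}}
\newcommand{\e}{{\rm e}}
\newcommand{\gopt}{{\rm OptGeo}}
\newcommand{\ent}{{\rm Ent}}
\newcommand{\res}{{\rm Restr}}
\newcommand{\sd}{\mathbin{\triangle}}

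\title{Optimal maps on finite dimensional $\RCD$ spaces\\ by a telescoping sum of entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gigli, Rajala and Sturm that on an $\RCD^*(K,N)$ space the optimal geodesic plan issuing from an absolutely continuous measure is unique, induced by a map and non-branching. Essential non-branching is not taken as an input. We bound the information lost in a short time step by a second difference of the entropy, and these bounds telescope.
\end{abstract}

\tableofcontents

\section{Introduction}

When does optimal transport send each point along a single geodesic? For the quadratic cost, absolute continuity of the initial measure is enough in Euclidean space, by Brenier \cite{Brenier}, and on Riemannian manifolds, by McCann \cite{McCann}.

The question also makes sense on the metric measure spaces with lower Ricci bounds of Lott--Villani \cite{LV} and Sturm \cite{Sturm}. For the finite dimensional Riemannian class $\RCD^*(K,N)$ it was answered by Gigli, Rajala and Sturm \cite{GRS}. This note gives a simpler proof of their result.

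\begin{theorem}[Optimal maps]\label{thm:maps}
Suppose that $(X,\sfd,\mm)$ is an $\RCD^*(K,N)$ space, where $K\in\R$ and $1\le N<\infty$. If $\mu,\nu\in\probt X$ and $\mu\ll\mm$, then $\gopt(\mu,\nu)$ has exactly one element $\ppi$, and $\ppi=T_\sharp\mu$ for a Borel map $T:X\to\geo(X)$. Moreover, $\ppi$ is concentrated on a Borel set $\Gamma$ on which all the evaluation maps $\e_t$, $0\le t<1$, are injective.
\end{theorem}

As in \cite{GRS}, we deduce it from a pointwise statement, which gives a meaning to $\exp(-\nabla\varphi)$.

\begin{theorem}[Exponentiation]\label{thm:exp}
On such a space, let $\varphi$ be $c$-concave, where $c=\sfd^2/2$. From $\mm$-a.e.\ point $x$ there starts at most one geodesic ending in $\partial^c\varphi(x)$. From $\mm$-a.e.\ point of the interior of $\{\varphi>-\infty\}$ there starts exactly one.
\end{theorem}

The proof in \cite{GRS} builds on the theorem of Rajala and Sturm \cite{RS}, which treats two absolutely continuous marginals. That theorem is obtained from a seven-step proof of essential non-branching, followed by a mixing construction and Gigli's overlap argument \cite{Gigli}. To reach singular targets, \cite{GRS} then localizes the curvature-dimension inequality and constructs interpolations with uniform density bounds.

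Cavalletti--Mondino \cite{CM} and Kell \cite{Kell} proved more general theorems. They assume essential non-branching, so on $\RCD$ spaces they too need \cite{RS}. One can instead combine \cite{Gigli} or \cite{CH} with Deng's theorem that $\RCD(K,N)$ spaces do not branch \cite{Deng}, but that is a much deeper result. Schultz \cite{Schultz} avoids essential non-branching when both marginals are absolutely continuous, by merging the arguments of \cite{Gigli} and \cite{RS}. The recent extension of \cite{RS} by Han and Liu \cite{HL} still uses the first six steps of the original proof.

We use none of these results. Apart from properness, curvature enters through two facts: the entropy is $K$-convex along every Wasserstein geodesic, which is the hypothesis from which \cite{RS} starts, and the right-hand side of the $\CD^*(K,N)$ inequality is positive.

Here is the idea. Let $H(s)$ be the entropy at time $s$ of an optimal plan, and cut the plan in two according to whether $\gamma_s$ lies in a given set. The conditional entropy of this cut, given $\gamma_u$, is a nonnegative function of $u$ that vanishes at $u=s$. It also equals $H(u)$ minus two semiconvex functions. Hence the cut can be read off from $\gamma_{s-h}$ with an error at most
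\[
H(s+h)-2H(s)+H(s-h)+O(h^2),
\]
whatever the set is. Walking back to time $0$ in steps of length $h$, the errors telescope, and their sum tends to zero just because $H$ is continuous. There is no need to select branching pairs of geodesics, to locate branching times, or to estimate densities.

Several ingredients are borrowed. Comparing the entropy of a mixture with that of its parts is the basic idea of Rajala \cite{Rajala} and of \cite{RS}. Time is also subdivided in \cite{RS,Schultz}, in order to find one interval that carries enough branching. The conclusion of Proposition \ref{prop:key} follows from either paper; what we believe to be new is its proof by the estimate \eqref{eq:step}. Handling a singular target by stopping shortly before reaching it comes from \cite{GRS}, and working with absolute continuity at a fixed time, without uniform density bounds, is close to \cite{Kell}. Lemma \ref{le:nonempty} shortens an argument of Figalli and Gigli \cite{FG}.

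\section{Preliminaries}

Throughout, $(X,\sfd)$ is complete and separable and $\mm$ is a locally finite Borel measure which, as in \cite{GRS}, is taken to have full support. An $\RCD^*(K,N)$ space is one that satisfies both the $\CD^*(K,N)$ and the $\RCD(K,\infty)$ condition; what we need from each is recalled below. Such a space is proper and geodesic \cite{BS}, so $\mm$ is finite on bounded sets.

We write $\geo(X)$ for the constant speed minimizing geodesics $\gamma:[0,1]\to X$, with the uniform distance, and put
\[
\e_t(\gamma):=\gamma_t,\qquad \res_s^t(\gamma)_u:=\gamma_{(1-u)s+ut}\qquad(s,t,u\in[0,1]).
\]
For $\mu,\nu$ in the set $\probt X$ of probability measures with finite second moment, $\gopt(\mu,\nu)$ is the non-empty set of minimizers of the cost $\int\sfd^2(\gamma_0,\gamma_1)\,\d\ppi$ among the measures $\ppi$ on $\geo(X)$ with end marginals $(\e_0)_\sharp\ppi=\mu$ and $(\e_1)_\sharp\ppi=\nu$. To avoid normalizing constants, we call \emph{optimal} any nonnegative multiple of such a minimizer.

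A function $\varphi:X\to\R\cup\{-\infty\}$, $\varphi\not\equiv-\infty$, is $c$-concave if $\varphi=\varphi^{cc}$, where $\varphi^c(y):=\inf_x\big(c(x,y)-\varphi(x)\big)$. Then $\varphi$ and $\varphi^c$ are upper semicontinuous and $\varphi(x)+\varphi^c(y)\le c(x,y)$. The set of $y$ for which equality holds is $\partial^c\varphi(x)$. Consequently
\[
G_\varphi:=\{\gamma\in\geo(X):\ \gamma_1\in\partial^c\varphi(\gamma_0)\}
\]
is closed. We use the following classical facts, see \cite[Chapters 4, 5 and 7]{Villani}.
\begin{itemize}
\item[(a)] If $\ppi$ is optimal, so are all measures $\ppi'\le\ppi$ and all $(\res_s^t)_\sharp\ppi$, including those with $s>t$. If $\ppi$ has mass one, $t\mapsto(\e_t)_\sharp\ppi$ is a $W_2$-geodesic.
\item[(b)] Given $\mu,\nu\in\probt X$, there is a $c$-concave $\varphi$ such that every element of $\gopt(\mu,\nu)$ is concentrated on $G_\varphi$. Conversely, for any $c$-concave $\varphi$, every finite measure on $G_\varphi$ with bounded support is optimal.
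\item[(c)] If $\gamma,\eta\in G_\varphi$ and $\gamma_t=\eta_t$ for some $t\in(0,1)$, then the curve equal to $\gamma$ on $[0,t]$ and to $\eta$ on $[t,1]$ belongs to $G_\varphi$.
\end{itemize}
To see (c), note that a Lipschitz curve $\xi$ satisfies $\frac12\int_0^1|\dot\xi_u|^2\,\d u\ge\varphi(\xi_0)+\varphi^c(\xi_1)$, with equality exactly when $\xi\in G_\varphi$. Exchanging the tails of $\gamma$ and $\eta$ changes neither the sum of the two left-hand sides nor the sum of the two right-hand sides.

We also need two facts on Borel maps between Polish spaces \cite[Sections 12 and 15]{Kechris}. A continuous map on a compact set has a Borel right inverse defined on its image. A continuous injection on a Borel set has Borel image and Borel inverse.

We turn to curvature. The following condition is due to Bacher and Sturm \cite{BS}; we state it in the form used in \cite{GRS}.

\begin{definition}\label{def:cd}
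The space is $\CD^*(K,N)$ if any two probability measures with bounded support are joined by an optimal $\ppi$ such that, for all $t\in[0,1]$ and $N'\ge N$,
\[
\int\rho_t^{1-\frac1{N'}}\d\mm\ge\int\Big(\sigma^{(1-t)}_{K,N'}(\sfd(\gamma_0,\gamma_1))\,\rho_0(\gamma_0)^{-\frac1{N'}}+\sigma^{(t)}_{K,N'}(\sfd(\gamma_0,\gamma_1))\,\rho_1(\gamma_1)^{-\frac1{N'}}\Big)\d\ppi(\gamma).
\]
Here $\rho_t$ is the density of the absolutely continuous part of $(\e_t)_\sharp\ppi$, and singular parts contribute zero on the right.
\end{definition}

The $\sigma^{(t)}_{K,N'}(\theta)\in[0,\infty]$ are the usual distortion coefficients of \cite{BS}. All we use is that, for fixed $t\in(0,1)$, they are bounded away from zero when $\theta$ is bounded.

For a finite measure $\mu$ put $\ent(\mu):=\int\rho\log\rho\,\d\mm$ if $\mu=\rho\mm$, and $\ent(\mu):=+\infty$ otherwise. The $\RCD(K,\infty)$ spaces are characterized by the existence of ${\rm EVI}_K$ gradient flows of $\ent$ on $\probt X$ \cite{AGS,AGMR}. By \cite[Theorem 3.2]{DS} this has the following consequence, which is the only property of these spaces that we need.

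\begin{theorem}[Convexity along every geodesic]\label{thm:convex}
On an $\RCD(K,\infty)$ space, every $W_2$-geodesic $(\mu_t)$ whose endpoints have finite entropy satisfies
\[
\ent(\mu_t)\le(1-t)\ent(\mu_0)+t\,\ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1),\qquad t\in[0,1].
\]
\end{theorem}

Write $H_{\ppi}(t):=\ent((\e_t)_\sharp\ppi)$ and $\Delta_hf(t):=f(t+h)-2f(t)+f(t-h)$. Let $\ppi$ be optimal, concentrated on geodesics in a bounded set of diameter $D$, and with end marginals of bounded density. Set $\kappa:=\max\{-K,0\}D^2$. Then
\begin{equation}\label{eq:convex}
H_{\ppi}\text{ is finite and continuous on }[0,1],\qquad \Delta_hH_{\ppi}\ge-\kappa h^2\,\ppi(\geo(X)).
\end{equation}
Indeed, $H_{a\ppi}=aH_{\ppi}+a\log a$ when $\ppi$ has mass one, so it suffices to treat that case. On probability measures supported in a fixed bounded set, $\ent$ is bounded below and weakly lower semicontinuous. By Theorem \ref{thm:convex}, applied to $[0,1]$ and then to its subintervals, $H_{\ppi}(t)+\kappa t^2/2$ is finite and convex. Being also lower semicontinuous, it is continuous up to the endpoints.

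\section{Exponentiation and optimal maps}

From now on $(X,\sfd,\mm)$ is an $\RCD^*(K,N)$ space. The main point is that two parts of an optimal plan which are separated at some time were already separated at the start.

\begin{proposition}\label{prop:key}
Let $\ppi$ be optimal, with bounded support and with end marginals of bounded density. Let $t\in(0,1)$, let $B\subset X$ be Borel and put $E:=\e_t^{-1}(B)$. Then $(\e_0)_\sharp(\ppi|_E)$ and $(\e_0)_\sharp(\ppi|_{E^c})$ are mutually singular.
\end{proposition}

\begin{proof}
We may assume that $\ppi$ has mass one. Put $\mu_u:=(\e_u)_\sharp\ppi$ and $H:=H_{\ppi}$. By (a), the properties \eqref{eq:convex} hold, with the same $\kappa$, for $\ppi$ and for its restriction to any Borel set.

We claim that if $0<h\le s\le1-h$, then for each Borel set $A\subset X$ there is a Borel set $A'\subset X$ whose preimage at time $s-h$ satisfies
\begin{equation}\label{eq:step}
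\ppi\big(\e_s^{-1}(A)\sd\e_{s-h}^{-1}(A')\big)\le\Delta_hH(s)+\kappa h^2,
\end{equation}
where $\triangle$ is the symmetric difference. Let $F:=\e_s^{-1}(A)$, and let $p_u:X\to[0,1]$ be the density of $(\e_u)_\sharp(\ppi|_F)$ with respect to $\mu_u$. Expanding the three entropies gives
\[
J(u):=H(u)-H_{\ppi|_F}(u)-H_{\ppi|_{F^c}}(u)=\int b(p_u)\,\d\mu_u,
\]
where $b(p):=-p\log p-(1-p)\log(1-p)$. Since $b$ is concave and $b(\frac12)=\log2>\frac12$, we have $b(p)\ge\min\{p,1-p\}$. In particular $J\ge0$. Moreover $J(s)=0$, because $p_s$ is the indicator function of $A$. Therefore $A':=\{p_{s-h}>\frac12\}$ satisfies
\[
\ppi\big(F\sd\e_{s-h}^{-1}(A')\big)=\int\min\{p_{s-h},1-p_{s-h}\}\,\d\mu_{s-h}\le J(s-h)\le\Delta_hJ(s).
\]
By \eqref{eq:convex} for $\ppi|_F$ and $\ppi|_{F^c}$, the last term is at most $\Delta_hH(s)+\kappa h^2$. This proves the claim.

Now let $h:=t/k$, with $k\in\N$ so large that $t+h\le1$. Starting from $B_k:=B$, define $B_{j-1}:=B_j'$ by applying the claim at $s=jh$, for $j=k,\dots,1$. The triangle inequality for symmetric differences yields
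\begin{align*}
\ppi\big(E\sd\e_0^{-1}(B_0)\big)&\le\sum_{j=1}^k\big(\Delta_hH(jh)+\kappa h^2\big)\\
&=\big(H(t+h)-H(t)\big)-\big(H(h)-H(0)\big)+\kappa th.
\end{align*}
As $H$ is continuous, the right-hand side tends to $0$ when $k\to\infty$. Any measure $\omega$ lying below both $(\e_0)_\sharp(\ppi|_E)$ and $(\e_0)_\sharp(\ppi|_{E^c})$ has mass
\[
\omega(X\setminus B_0)+\omega(B_0)\le\ppi\big(E\sd\e_0^{-1}(B_0)\big),
\]
and so it vanishes.
\end{proof}

The dimension bound serves to move a little mass to an absolutely continuous position.

\begin{lemma}\label{le:ac}
Let $\aalpha\ne0$ be optimal with bounded support and $(\e_0)_\sharp\aalpha\ll\mm$, and let $r\in(0,1)$. Then there are an optimal $\bbeta$ with the same end marginals as $\aalpha$, and a nonzero measure $\ppi\le\bbeta$ such that $(\e_r)_\sharp\ppi$ has bounded density.
\end{lemma}

\begin{proof}
Normalize $\aalpha$ and let $\bbeta$ be given by Definition \ref{def:cd}. Take $N'=N+1$ and discard the term containing $\rho_1$. We get\footnote{In \cite{BS} the $\CD^*(K,N)$ inequality is required only for absolutely continuous marginals. That also gives \eqref{eq:positive}. Approximate the final marginal weakly by absolutely continuous measures with uniformly bounded supports. By properness a subsequence of the plans converges to an optimal plan, and the left-hand side of \eqref{eq:positive} is weakly upper semicontinuous \cite[II, Lemma 1.1]{Sturm}.}
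\begin{equation}\label{eq:positive}
\int\rho_r^{1-\frac1{N'}}\d\mm\ge a\int\rho_0^{1-\frac1{N'}}\d\mm>0,
\end{equation}
where $a>0$ depends only on $K$, $N$, $r$ and a bound on the lengths of the geodesics. Thus $\mm(\{0<\rho_r\le C\})>0$ for some $C$. Remove from this set an $\mm$-null Borel set carrying the singular part of $(\e_r)_\sharp\bbeta$, call the remainder $Y$, and take $\ppi:=\bbeta|_{\e_r^{-1}(Y)}$.
\end{proof}

The next lemma is needed only for the existence assertion of Theorem \ref{thm:exp}.

\begin{lemma}\label{le:nonempty}
If $\varphi$ is $c$-concave and finite on a closed ball $\bar B_\varepsilon(x)$, $\varepsilon>0$, then $\partial^c\varphi(x)\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose $y_n$ with $c(x,y_n)-\varphi^c(y_n)\to\varphi(x)$. Any limit point of $(y_n)$ lies in $\partial^c\varphi(x)$, by upper semicontinuity of $\varphi^c$. If there is none, then $d_n:=\sfd(x,y_n)\to\infty$. Along a subsequence, the points at distance $\varepsilon$ from $x$ on geodesics from $x$ to $y_n$ converge to some $z\in\bar B_\varepsilon(x)$. Then $\sfd(z,y_n)\le d_n-\varepsilon/2$ for large $n$, and
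\[
\varphi(z)\le\tfrac12(d_n-\varepsilon/2)^2-\varphi^c(y_n)=\varphi(x)-\varepsilon d_n/2+O(1)\to-\infty,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Existence follows from Lemma \ref{le:nonempty}, since $X$ is geodesic. Let $Z$ be the set of points from which two distinct elements of $G_\varphi$ start. Fix $\bar x\in X$. Distinct geodesics differ at a rational time, so $Z$ is a countable union of sets of the form
\[
A=\e_0(G^1)\cap\e_0(G^2),\qquad G^i:=\{\gamma\in G_\varphi:\ \gamma([0,1])\subset\bar B_R(\bar x),\ \gamma_\tau\in B^i\},
\]
where $R\in\N$, $\tau\in\Q\cap(0,1)$, and $B^1,B^2$ are disjoint closed balls. The sets $G^i$ are compact by the Arzel\`a--Ascoli theorem, so $Z$ is Borel. Suppose that $\mm(A)>0$ for one such $A$. Choose Borel right inverses $S^i:A\to G^i$ of $\e_0$, and times $0<t<r<1$ with
\begin{equation}\label{eq:gap}
4R(1-t)<\sfd(B^1,B^2).
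\end{equation}

Put $\lambda^1:=\mm|_A$ and apply Lemma \ref{le:ac}, at time $r$, to $\aalpha^1:=(\res_0^\tau\circ S^1)_\sharp\lambda^1$, which is optimal by (a) and (b). We obtain $0\neq\ppi^1\le\bbeta^1$. Then put $\lambda^2:=(\e_0)_\sharp\ppi^1$ and apply the lemma to $\aalpha^2:=(\res_0^\tau\circ S^2)_\sharp\lambda^2$, obtaining $0\ne\ppi^2\le\bbeta^2$. By construction,
\begin{equation}\label{eq:overlap}
0\ne(\e_0)_\sharp\ppi^2\le(\e_0)_\sharp\ppi^1\le\mm.
\end{equation}

The measure $S^1_\sharp\lambda^1+S^2_\sharp\lambda^2$ lives on $G_\varphi$, so $\aalpha^1+\aalpha^2$ is optimal by (a) and (b). Each $\bbeta^i$ has the same end marginals and the same cost as $\aalpha^i$. Hence $\bbeta^1+\bbeta^2$ is optimal, and so is $\ppi^1+\ppi^2$. The latter has bounded support, and its marginals at times $0$ and $r$ have bounded density.

Finally, $\ppi^i$-a.e.\ geodesic has length at most $2R$ and ends in $B^i$. By \eqref{eq:gap}, the set $B:=\{x:\sfd(x,B^1)\le2R(1-t)\}$ contains $\gamma_t$ for $\ppi^1$-a.e.\ $\gamma$, while $\gamma_t\notin B$ for $\ppi^2$-a.e.\ $\gamma$. Proposition \ref{prop:key}, applied to $(\res_0^r)_\sharp(\ppi^1+\ppi^2)$ at time $t/r$, shows that $(\e_0)_\sharp\ppi^1$ and $(\e_0)_\sharp\ppi^2$ are mutually singular. This contradicts \eqref{eq:overlap}. Therefore $\mm(Z)=0$.
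\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
Take $\varphi$ as in (b), and let $Z$ be the Borel null set of the preceding proof. Every $\ppi\in\gopt(\mu,\nu)$ is concentrated on the Borel set $\Gamma_0:=G_\varphi\setminus\e_0^{-1}(Z)$, on which $\e_0$ is injective. Hence $\ppi=T_\sharp\mu$, where $T$ is the Borel inverse of $\e_0|_{\Gamma_0}$, extended by a constant. As $T$ does not depend on $\ppi$, the plan is unique.

Next, $(\e_q)_\sharp\ppi\ll\mm$ for every $q\in(0,1)$. Otherwise some nonzero $\aalpha\le\ppi$ with bounded support would have $(\e_q)_\sharp\aalpha\perp\mm$. Apply Lemma \ref{le:ac} to $\aalpha$ with $r=q$. The uniqueness just proved forces $\bbeta=\aalpha$, whereas the lemma says that $(\e_q)_\sharp\bbeta$ is not singular.

We can therefore apply the first paragraph to the reversed plan $(\res_q^0)_\sharp\ppi$. It gives a Borel set $\Gamma_q$ with $\ppi(\Gamma_q)=1$ such that any two elements of $\Gamma_q$ which agree at time $q$ agree on $[0,q]$. Put
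\[
\Gamma:=\Gamma_0\cap\bigcap_{q\in\Q\cap(0,1)}\Gamma_q.
\]
Then $\ppi(\Gamma)=1$ and $\e_0$ is injective on $\Gamma$. Suppose that $\gamma,\eta\in\Gamma$ and $\gamma_t=\eta_t$ for some $t\in(0,1)$. By (c), following $\gamma$ until time $t$ and $\eta$ afterwards produces an element of $G_\varphi$. It starts at $\gamma_0\notin Z$, so it equals $\gamma$. Thus $\gamma=\eta$ on $[t,1]$. Choosing a rational $q\in(t,1)$, we get $\gamma=\eta$ on $[0,q]$ as well.
\end{proof}

\end{document}
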